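\documentclass{article}
\usepackage[a4paper,total={140mm,237mm},left=35mm,top=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SU}{SU}
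\newcommand{\acts}{\curvearrowright}
\newcommand{\F}{\mathbf{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\g}{\overline{g}}
\newcommand{\pw}{\tau_{\mathrm{pw}}}
\newcommand{\fps}[1]{[#1]^{<\omega}}

\title{Singularity of mixed identities in\\ oligomorphic and Roelcke precompact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mixed identity of a group $G$ is a word with constants from $G$ which evaluates to $1$ under every substitution of its variables. It is singular if deleting the constants leaves the trivial element of the free group. Bodirsky, Schneider, and Thom conjectured that all mixed identities of the automorphism group of a countably infinite $\omega$-categorical structure are singular. We prove this conjecture.

More generally, we show that non-singular equations have nowhere dense solution sets in every permutation group on an infinite set with locally finite algebraic closure. The proof works for abstract closure operators and needs neither exchange nor modularity. It also covers the automorphism groups of saturated supersimple or o-minimal structures. We deduce that the group Zariski topology of these groups is not Hausdorff when the centre is non-trivial. Finally, by a different argument, we obtain the same conclusions for every Polish group which is locally Roelcke precompact but not locally compact. This gives a second proof of the conjecture.
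\end{abstract}

\textbf{MSC classes:} 20B27, 20F70, 03C35, 22A05, 54H11.

\tableofcontents

\section{Introduction}

\subsection{Groups of symmetries and their identities}

A group of permutations of an infinite set $\Omega$ is \textbf{oligomorphic} if it has only finitely many orbits on $\Omega^n$ for each $n$. The main examples are the automorphism groups of countably infinite \textbf{$\omega$-categorical} structures (see~\cite{TZ}), such as a pure set, the order $(\mathbb{Q};<)$, the random graph, the atomless Boolean algebra, or a vector space over a finite field. These structures are highly symmetric, and one would like to know how this is reflected in the abstract group. A basic test is to ask which equations hold identically in it.

An equation over a group $G$ is given by a \textbf{word with constants}, that is, an element $w$ of the free product $G*\F_r$, where $\F_r$ is free on the variables $x_1,\dots,x_r$. The word is a \textbf{mixed identity} of $G$ if $w(g_1,\dots,g_r)=1$ for all $g_1,\dots,g_r\in G$. Very symmetric groups can have non-trivial mixed identities. For example, if $t\in\Sym(\mathbb{N})$ is a transposition, then each commutator $[t,g]$ is a product of two transpositions, and so $[t,x]^6$ is a mixed identity. The group $\Aut(\mathbb{Q};<)$ also has non-trivial mixed identities (see~\cite{BST}).

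The word $[t,x]^6$ collapses when its constants are deleted. Such words are called \textbf{singular}, and all others are called \textbf{regular}. The same distinction appears in the generalised Kervaire conjecture, according to which every regular equation over a group has a solution in a larger group~\cite[Conjecture~1.1]{KT}. Bodirsky, Schneider, and Thom proposed that it also governs the identities of oligomorphic groups:

\begin{conjecture}[{\cite[Conjecture~1]{BST}}]\label{conj}
Let $\M$ be a countably infinite structure with oligomorphic automorphism group. Then every mixed identity of $\Aut(\M)$ is singular.
\end{conjecture}

This is part of a broader question.

\begin{question}\label{q:main}
Which properties of an action of $G$, or of a group topology on $G$, rule out regular mixed identities?
\end{question}

\subsection{The case of laws}

A mixed identity without constants is a \textbf{law}. For laws, Conjecture~\ref{conj} has been known since the work of Macpherson~\cite{Macpherson}. Ab\'ert~\cite{Abert} proved that there are also no non-trivial laws in a permutation group with \textbf{no algebraicity}, which means that the pointwise stabiliser of each finite set has only infinite orbits outside that set.

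The usual way to violate a law is to follow one point through the word, and to choose the values of the variables so that its path never returns to a point already visited. This is possible because a reduced word never applies $x^{-1}$ immediately after $x$.

\subsection{The case of words with constants}

A word with constants may contain subwords $x^{-1}cx$ or $xcx^{-1}$, and the constants $c$ occurring in this way are called \textbf{critical}. If $c$ fixes the point just chosen, or moves it within the algebraic closure of the points chosen so far, then the next step of the path can no longer be chosen freely. This is the main difficulty in Conjecture~\ref{conj}.

Hull and Osin~\cite{HullOsin} showed that every non-trivial mixed identity of $\Sym(\mathbb{N})$ involves a constant of finite support. For general oligomorphic automorphism groups, it is shown in~\cite{BST} that some critical constant $c$ must be \textbf{slender}: there is a finite set $A$ such that $cb$ is algebraic over $A\cup\{b\}$ for all $b$ in some infinite definable set. Where the slender elements can be described, this may lead to a proof of the conjecture. In this way it is verified in~\cite{BST} for $\Sym(\mathbb{N})$, for the infinite-dimensional general linear, symplectic, and orthogonal groups over finite fields, and for several other examples, including the random graph and the random poset.

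The strongest general results so far are due to Marimon and Pinsker~\cite{MP}. They prove that all mixed identities are singular in any group which has an action with no algebraicity, thereby settling the case of $\Aut(\mathbb{Q};<)$. Their theorem extends to actions preserving a modular pregeometry which satisfies a ``higher'' version of Neumann's Lemma, and they also treat micro-supported actions. However, algebraic closure in an $\omega$-categorical structure need not be a pregeometry, and it need not be modular. Thus Conjecture~\ref{conj} remained open. For the parallel problem on simple locally finite groups, see~\cite{BEST}.

\subsection{Free sequences and the Zariski topology}\label{sub:free}

Our starting point is an argument of de la Nuez Gonz\'alez, Ghadernezhad, Marimon, and Pinsker~\cite[Section~4.2]{NGMP}, from their study of topologies on monoids of elementary embeddings. They assume only that algebraic closure is \textbf{locally finite}, meaning that finite sets have finite closures. This holds in every oligomorphic group. Using Neumann's Lemma, they build \textbf{free sequences}: paths in which each new point, even after a constant is applied to it, is algebraically independent from the earlier ones. It follows that one-variable equations without inverses, in which the variable occurs a different number of times on the two sides, have nowhere dense solution sets. They deduce that the semigroup Zariski topology is not Hausdorff whenever the group has a non-trivial centre~\cite[Theorem~A]{NGMP}.

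Words without inverses have no critical constants. We show that free sequences can nevertheless be made to control arbitrary group words. The path of a point need not be free, but we can arrange that each of its points is interalgebraic with the endpoint of a free path.

\section{Results}

Definitions not given here are collected in Section~\ref{sec:prelims}. For a Hausdorff topological group $G$, we say that \textbf{regular equations are nowhere dense in $G$} if for every $r\geq1$ and every regular $w\in G*\F_r$, the set
\[\{\g\in G^r \mid w(\g)=1\}\]
is nowhere dense in $G^r$. This implies that all mixed identities of $G$ are singular. Permutation groups always carry the topology $\pw$ of pointwise convergence.

Our first theorem settles Conjecture~\ref{conj}.

\begin{thmx}[Corollary~\ref{cor:locfin}]\label{main:a}
Let $G$ be a group of permutations of an infinite set with locally finite algebraic closure. Then regular equations are nowhere dense in $G$. In particular, all mixed identities of an oligomorphic group are singular.
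\end{thmx}

The set need not be countable, and the group need not be closed. Theorem~\ref{main:a} contains the theorem of Marimon and Pinsker on groups with no algebraicity~\cite{MP}. For groups, it also extends the density result of~\cite{NGMP} from semigroup words to all group words, under the same hypothesis.

We derive Theorem~\ref{main:a} from a statement about abstract closure operators. Roughly, such an operator has the Neumann property if a point outside the closure of a finite set $A$ can be moved, fixing $A$, out of the closure of any other finite set. A point has finite length over $A$ if it is reached from the closure of $A$ by finitely many minimal extensions.

\begin{thmx}[Theorem~\ref{thm:closure}]\label{main:b}
Let $G$ be a permutation group with an invariant closure operator $\cl$ which has the Neumann property. Suppose that for some finite set $A_0$, some point outside $\cl(A_0)$ has finite length over every finite superset of $A_0$. Then regular equations are nowhere dense in $G$.
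\end{thmx}

In contrast with the geometric hypotheses of~\cite{MP}, we assume neither exchange nor modularity, and we need Neumann's Lemma only in its one-point form. The length condition holds for every non-trivial pregeometry. Theorem~\ref{main:b} applies, for example, to the automorphism group of the field $\mathbb{C}$, and to that of any infinite saturated structure which is supersimple or o-minimal (Section~\ref{sub:scope}).

The proof does not require a description of the slender elements. Its main step is Proposition~\ref{prop:placement}. Given finitely many constants, we find a region of $\Omega$ and a single finite set $V$ with the following property. Every minimal extension can be placed so that each constant either moves a given new point of the region off the set of new points, or sends it to a point interalgebraic with it over $V$. In the first case a free path can be prolonged. In the second case we cancel a subword $x^{-1}cx$, at the price of an error which is controlled by $V$.

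Nowhere density has the following consequences.

\begin{thmx}[Proposition~\ref{prop:consequences}]\label{main:c}
Let $G\leq\Sym(\Omega)$ be as in Theorem~\ref{main:a} or Theorem~\ref{main:b}.
\begin{itemize}
\item If $G$ has a non-trivial centre, then its group Zariski topology is not Hausdorff.
\item Suppose that $\Omega$ is countable, $G$ is closed, and $H\leq G$ is countable. Then for comeagrely many $\g\in G^r$ there is a homomorphism $\langle H,g_1,\dots,g_r\rangle\to\F_r$ which is trivial on $H$ and sends each $g_i$ to $x_i$.
\end{itemize}
\end{thmx}

The group Zariski topology refines the semigroup Zariski topology, so the first item strengthens the part of~\cite[Theorem~A]{NGMP} which concerns groups.

Lastly, we give an answer to Question~\ref{q:main} which refers only to the topology of the group.

\begin{thmx}[Theorem~\ref{thm:roelcke}]\label{main:d}
Let $G$ be a Hausdorff topological group which is locally Roelcke precompact but not locally precompact. Then regular equations are nowhere dense in $G$. In particular, this holds for every non-compact Roelcke precompact Polish group.
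\end{thmx}

The proof combines Ramsey's theorem with an ordering of the free group, and is independent of the proof of Theorem~\ref{main:b}. Oligomorphic groups satisfy the hypotheses of Theorem~\ref{main:d}, so a reader who wants only the shortest proof of Conjecture~\ref{conj} may go from Section~\ref{sec:prelims} directly to Section~\ref{sec:roelcke}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Group actions}

Actions $G\acts\Omega$ are on the left and faithful. Faithfulness is no restriction when ruling out regular mixed identities, since these pass to quotient groups. The set of finite subsets of $\Omega$ is denoted by $\fps{\Omega}$. For $A\in\fps{\Omega}$ and $b\in\Omega$, we abbreviate $A\cup\{b\}$ to $Ab$. For $\Gamma\subseteq G$ and $X\subseteq\Omega$, we put $\Gamma\cdot X:=\{\gamma b\mid\gamma\in\Gamma,\ b\in X\}$.

The pointwise stabilisers $G_A$, for $A\in\fps{\Omega}$, form a basis of identity neighbourhoods for $\pw$. The \textbf{algebraic closure} $\acl(A)$ is the union of the finite orbits of $G_A$. If $G$ is oligomorphic, then $G_A$ has finitely many orbits on $\Omega$, and so $\acl(A)$ is finite.

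\subsection{Words with constants}

A \textbf{letter} is one of $x_1^{\pm1},\dots,x_r^{\pm1}$. Every $w\in G*\F_r$ can be written as
\begin{equation}\label{eq:word}
w=c_nz_nc_{n-1}\cdots c_1z_1c_0,
\end{equation}
with letters $z_j$ and constants $c_j\in G$. We allow $c_j=1$, and we do not require the expression to be reduced. For $0\leq j\leq n$, we write $w_j:=c_jz_j\cdots c_1z_1c_0$ for the part of $w$ which acts first.

Let $\varepsilon\colon G*\F_r\to\F_r$ be the homomorphism which is trivial on $G$ and the identity on $\F_r$. The \textbf{content} of $w$ is $\varepsilon(w)=z_n\cdots z_1$. Thus $w$ is regular if and only if $\varepsilon(w)\neq1$. For $\g=(g_1,\dots,g_r)\in G^r$ and a letter $z=x_i^{\pm1}$, we put $g_z:=g_i^{\pm1}$.

\begin{observation}\label{obs:translate}
Let $G$ be a Hausdorff topological group. Suppose that for every regular $w\in G*\F_r$ and every identity neighbourhood $O$, there are $g_1,\dots,g_r\in O$ with $w(\g)\neq1$. Then regular equations are nowhere dense in $G$.
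\end{observation}
\begin{proof}
The solution set of $w=1$ is closed. For any $\overline{h}\in G^r$, the word $w(h_1x_1,\dots,h_rx_r)$ has the same content as $w$. Applying the hypothesis to this word shows that $\overline{h}$ is not an interior point of the solution set.
\end{proof}

The \textbf{group Zariski topology} on $G$ is generated by the sets $\{g\in G\mid w(g)\neq1\}$ for $w\in G*\F_1$. These sets are open in every Hausdorff group topology on $G$.

\subsection{Closure operators}

\begin{definition}
An \textbf{invariant closure operator} for $G\acts\Omega$ assigns to each $A\in\fps{\Omega}$ a possibly infinite set $\cl(A)\subseteq\Omega$, such that for all $A,B\in\fps{\Omega}$ and $g\in G$:
\begin{itemize}
\item $A\subseteq\cl(A)$;
\item if $A\subseteq\cl(B)$, then $\cl(A)\subseteq\cl(B)$;
\item $\cl(gA)=g\cl(A)$.
\end{itemize}
It has the \textbf{Neumann property} if for all $A,W\in\fps{\Omega}$ and $b\notin\cl(A)$, there is $g\in G_A$ with $gb\notin\cl(W)$.
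\end{definition}

We call $b$ and $b'$ \textbf{interalgebraic over $A$}, and write $b\sim_Ab'$, if $\cl(Ab)=\cl(Ab')$. This is an equivalence relation, and it holds if and only if $b\in\cl(Ab')$ and $b'\in\cl(Ab)$. The following consequences of the axioms will be used without further mention.

\begin{observation}
Suppose that $b\sim_Ab'$. Then $gb\sim_{gA}gb'$ for all $g\in G$. Moreover, for every finite $B\supseteq A$ we have $b\sim_Bb'$, and $b\in\cl(B)$ if and only if $b'\in\cl(B)$.
\end{observation}

\begin{definition}
For $A\in\fps{\Omega}$ and $e\in\Omega$, the \textbf{layer} of $e$ over $A$ is
\[L(e/A):=\cl(Ae)\setminus\cl(A).\]
The point $e$ is \textbf{minimal over $A$} if $e\notin\cl(A)$ and $b\sim_Ae$ for all $b\in L(e/A)$. A point $p$ has \textbf{finite length over $A$} if there are $m\geq0$ and $e_1,\dots,e_m\in\Omega$ such that each $e_i$ is minimal over $Ae_1\dots e_{i-1}$, and $p\in\cl(Ae_1\dots e_m)$.
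\end{definition}

These notions are preserved by the action of $G$. We refer to the hypothesis of Theorem~\ref{main:b} as \ref{hyp}:
\begin{enumerate}[label=$(\diamondsuit)$,ref=$(\diamondsuit)$]
\item\label{hyp} $\cl$ is an invariant closure operator for $G\acts\Omega$ with the Neumann property, $A_0\in\fps{\Omega}$, and $a_0\in\Omega\setminus\cl(A_0)$ has finite length over every finite superset of $A_0$.
\end{enumerate}

\subsection{Topological groups}

A subset $S$ of a topological group $G$ is \textbf{precompact} if for every identity neighbourhood $O$ there is a finite $K\subseteq G$ with $S\subseteq KO$. It is \textbf{Roelcke precompact} if for every such $O$ there is a finite $K$ with $S\subseteq OKO$. The group has one of these properties \textbf{locally} if some identity neighbourhood has it. A Polish group is locally precompact if and only if it is locally compact.

We use two classical facts. Firstly, every identity neighbourhood contains the open unit ball around $1$ of some continuous left-invariant pseudometric. Secondly, a free group has a linear order which is invariant under left multiplication.

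\section{Cells, rigidity, and dispersivity}\label{sec:cells}

In this section, $\cl$ is an invariant closure operator for $G\acts\Omega$ with the Neumann property. We fix a finite set $\Gamma\subseteq G$ with $1\in\Gamma=\Gamma^{-1}$, which will later contain the constants of a word.

\subsection{Rigidity and dispersivity of constants}

\begin{definition}
A \textbf{cell} is an orbit $G_A\cdot b$, where $A\in\fps{\Omega}$ and $b\notin\cl(A)$.
\end{definition}

The image of a cell under an element of $G$ is a cell. The Neumann property says that no cell lies in the closure of a finite set.

We borrow the following names from~\cite[Section~5.2]{NGMP}, where a similar alternative is studied for the neighbourhoods of a semigroup topology. Here it concerns individual constants, and rigidity is a pointwise, symmetric variant of slenderness.

\begin{definition}
Let $W\in\fps{\Omega}$, $b\in\Omega$, and $T\subseteq\Gamma$.
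\begin{itemize}
\item An element $\gamma\in\Gamma$ is \textbf{rigid at $b$ over $W$} if $\gamma b\sim_Wb$.
\item The point $b$ is \textbf{$T$-dispersed over $W$} if $b\notin\cl(W)$ and no element of $T$ is rigid at $b$ over $W$.
\item The set $T$ is \textbf{dispersive} on a cell $Q$ if for every $W'\in\fps{\Omega}$, some point of $Q$ is $T$-dispersed over $W'$.
\end{itemize}
We write $\T(Q)$ for the family of subsets of $\Gamma$ which are dispersive on $Q$.
\end{definition}

A point which is $T$-dispersed over $W$ is $T$-dispersed over every subset of $W$. By the Neumann property, $\emptyset\in\T(Q)$ for every cell $Q$. If $Q'\subseteq Q$ are cells, then $\T(Q')\subseteq\T(Q)$.

\begin{example}
Let $\Omega$ be an infinite-dimensional vector space over a field, and let $\cl$ be linear span. Suppose that $\gamma$ is invertible and that $\gamma-\lambda$ has finite rank for some scalar $\lambda$. Then $\gamma$ is rigid at every vector over a basis of the image of $\gamma-\lambda$. In general it is not rigid over $\emptyset$, so parameters are needed.
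\end{example}

The next lemma will allow us to control a whole layer by choosing one of its points.

\begin{lemma}\label{lem:transfer}
Let $R\in\fps{\Omega}$, and let $b,b'\notin\cl(R)$ satisfy $b\sim_Rb'$.
\begin{enumerate}[label=(\arabic*)]
\item\label{tr1} If $W\supseteq\Gamma\cdot R$ is finite and $b$ is $T$-dispersed over $W$, then so is $b'$.
\item\label{tr2} $\T(G_R\cdot b)=\T(G_R\cdot b')$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{tr1}. Since $R\subseteq W$, we have $b\sim_Wb'$, and hence $b'\notin\cl(W)$. For $\gamma\in T$ we have $\gamma b\sim_{\gamma R}\gamma b'$, and hence $\gamma b\sim_W\gamma b'$. So $\gamma b'\sim_Wb'$ would imply $\gamma b\sim_Wb$, which is false.

\ref{tr2}. Let $T\in\T(G_R\cdot b)$ and $W\in\fps{\Omega}$. Choose $g\in G_R$ such that $gb$ is $T$-dispersed over $W\cup\Gamma\cdot R$. As $gb\sim_Rgb'$, the same holds for $gb'$ by \ref{tr1}. In particular, $gb'$ is $T$-dispersed over $W$. Thus $T\in\T(G_R\cdot b')$. The other inclusion follows by symmetry.
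\end{proof}

\subsection{Placing minimal extensions}

\begin{definition}
A cell $Q$ is \textbf{uniform} if $\T(Q')=\T(Q)$ for every cell $Q'\subseteq Q$.
\end{definition}

\begin{lemma}\label{lem:uniform}
Every cell contains a cell $Q$ such that $\delta Q$ is uniform for all $\delta\in\Gamma$.
\end{lemma}
\begin{proof}
Among the cells contained in the given one, choose $Q$ minimising $\sum_{\gamma\in\Gamma}|\T(\gamma Q)|$. Let $\delta\in\Gamma$ and let $Q'\subseteq\delta Q$ be a cell. Then $\delta^{-1}Q'$ is a cell contained in $Q$, and $\T(\gamma\delta^{-1}Q')\subseteq\T(\gamma Q)$ for all $\gamma\in\Gamma$. By minimality, all these inclusions are equalities. Taking $\gamma=\delta$ gives $\T(Q')=\T(\delta Q)$.
\end{proof}

The important feature of the following proposition is that $V$ does not depend on $R$.

\begin{prop}\label{prop:placement}
Let $Q_1,\dots,Q_m$ be uniform cells with union $Y$. There is $V\in\fps{\Omega}$ such that each $Q_i$ is $G_V$-invariant and the following holds. For every finite $R\supseteq V$, every $e$ minimal over $R$, and every $W\in\fps{\Omega}$, there is $g\in G_R$ such that the layer $L:=L(ge/R)$ satisfies:
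\begin{enumerate}[label=(\alph*)]
\item\label{pl1} $L\cap\cl(W)=\emptyset$;
\item\label{pl2} if $b\in L\cap Y$, $\gamma\in\Gamma$, and $\gamma b\in L$, then $\gamma b\sim_Vb$.
\end{enumerate}
\end{prop}
\begin{proof}
Each $Q_i$ is an orbit of the stabiliser of a finite set. Also, for each $i$ and each $T\subseteq\Gamma$ with $T\notin\T(Q_i)$, there is a finite set over which no point of $Q_i$ is $T$-dispersed. Let $V$ be the union of these finitely many finite sets. Then each $Q_i$ is $G_V$-invariant, and
\begin{equation}\label{eq:V}
\text{if some point of $Q_i$ is $T$-dispersed over $V$, then $T\in\T(Q_i)$.}
\end{equation}

Let $R$, $e$, and $W$ be given. Enlarging $W$, we may assume that $\Gamma\cdot R\subseteq W$. Let $T$ be maximal under inclusion in the non-empty finite family $\T(G_R\cdot e)$. Choose $g\in G_R$ such that $ge$ is $T$-dispersed over $W$. Since $ge$ is minimal over $R$, every point of $L$ is interalgebraic with $ge$ over $R$. By Lemma~\ref{lem:transfer}\ref{tr1}, every point of $L$ is $T$-dispersed over $W$. This gives \ref{pl1}.

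For \ref{pl2}, let $b\in L\cap Q_i$ and $\gamma\in\Gamma$ with $\gamma b\in L$. Then $\gamma b\sim_Rb$, so $\gamma$ is rigid at $b$ over $W$. Hence $\gamma\notin T$. As $V\subseteq R$, the cell $G_R\cdot b$ is contained in $Q_i$. By uniformity and Lemma~\ref{lem:transfer}\ref{tr2},
\[\T(Q_i)=\T(G_R\cdot b)=\T(G_R\cdot ge)=\T(G_R\cdot e).\]
So $T\cup\{\gamma\}\notin\T(Q_i)$, by maximality of $T$. By \eqref{eq:V}, the point $b$ is not $(T\cup\{\gamma\})$-dispersed over $V$. But it is $T$-dispersed over $V$, because $V\subseteq W$. Therefore $\gamma$ is rigid at $b$ over $V$.
\end{proof}

\section{Singularity of mixed identities in permutation groups}\label{sec:main}

Until the end of Section~\ref{sub:freewords}, we assume \ref{hyp}, and we fix a word $w$ as in \eqref{eq:word} and a set $B\in\fps{\Omega}$. For $0\leq j\leq n$, let
\[\Gamma_j:=\{c_j^{\,\nu_j}\cdots c_0^{\,\nu_0}\mid\nu_0,\dots,\nu_j\in\{0,1\}\}.\]
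Thus $1\in\Gamma_j$, and $\Gamma_{j+1}=\Gamma_j\cup c_{j+1}\Gamma_j$ for $j<n$. We now make the following choices, in this order.
\begin{itemize}
\item Put $\Gamma:=\Gamma_n\cup\Gamma_n^{-1}$.
\item By Lemma~\ref{lem:uniform}, choose a cell $Q\subseteq G_{A_0}\cdot a_0$ such that $\gamma Q$ is uniform for all $\gamma\in\Gamma$. Put $Y:=\Gamma\cdot Q$.
\item Let $V$ be given by Proposition~\ref{prop:placement} for the cells $\gamma Q$, where $\gamma\in\Gamma$.
\item Put $U:=B\cup\Gamma\cdot V\cup\Gamma\cdot A_0$.
\item By the Neumann property, choose $a\in Q\setminus\cl(\Gamma\cdot U)$.
\end{itemize}

\begin{observation}\label{obs:setup}
These choices have the following properties.
\begin{enumerate}[label=(\arabic*)]
\item\label{s1} For each $\gamma\in\Gamma$, the cell $\gamma Q$ is $G_U$-invariant.
\item\label{s2} For each $\gamma\in\Gamma$, we have $\gamma a\notin\cl(U)$.
\item\label{s3} Every $p\in Y$ has finite length over every finite $D\supseteq U$.
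\end{enumerate}
\end{observation}
\begin{proof}
Item~\ref{s1} holds because $V\subseteq U$, and Item~\ref{s2} because $a\notin\cl(\gamma^{-1}U)$. For Item~\ref{s3}, write $p=\gamma ha_0$ with $\gamma\in\Gamma$ and $h\in G_{A_0}$. Then $\gamma hA_0=\gamma A_0\subseteq D$. By \ref{hyp}, the point $a_0$ has finite length over $(\gamma h)^{-1}D$. Now apply $\gamma h$.
\end{proof}

\subsection{Tables}

We construct the values of the variables by finite approximations. As in the classical ping-pong argument, each letter $z$ has a target set $X_z$, and it sends points outside $X_{z^{-1}}$ into $X_z$.

\begin{definition}\label{def:table}
A \textbf{table} consists of the following data for each letter $z$:
\begin{itemize}
\item a finite set $D_z$ with $U\subseteq D_z\subseteq\Omega$;
\item a bijection $\pi_z\colon D_z\to D_{z^{-1}}$ which is the restriction of an element of $G_U$, such that $\pi_{z^{-1}}=\pi_z^{-1}$;
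\item a set $X_z\subseteq\cl(D_{z^{-1}})$.
\end{itemize}
We require that for each letter $z$:
\begin{enumerate}[label=(T\arabic*)]
\item\label{t1} if $h\in G$ extends $\pi_z$ and $p\in\cl(D_z)\setminus\cl(U)$, then $hp\in X_z$ or $p\in X_{z^{-1}}$;
\item\label{t2} the set $\Gamma\cdot X_z$ is disjoint from $\cl(Ua)$, and from $X_y$ for every letter $y\neq z$;
\item\label{t3} if $b\in X_z\cap Y$, $\gamma\in\Gamma$, and $\gamma b\in X_z$, then $\gamma b\sim_Vb$.
\end{enumerate}
One table \textbf{extends} another if it extends each of its maps $\pi_z$ and enlarges or keeps each of its sets $X_z$. A tuple $\g\in G^r$ \textbf{realises} a table if $g_z$ extends $\pi_z$ for every letter $z$.
\end{definition}

Every table has a realisation, and all realisations lie in $(G_U)^r$. The \textbf{trivial table} has $D_z=U$, $\pi_z=\mathrm{id}_U$, and $X_z=\emptyset$ for all $z$. Note that \ref{t1} for $z$ is equivalent to \ref{t1} for $z^{-1}$, as one sees on replacing $h$ by $h^{-1}$ and $p$ by $hp$.

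\begin{lemma}\label{lem:extend}
Given a table, a letter $z$, and a point $p\in Y$, there is an extension of the table in which $p\in D_z$.
\end{lemma}
\begin{proof}
We first show how to add a single minimal point.

\medskip
\noindent\textbf{Claim:} If $e$ is minimal over $D_z$, then there is an extension of the table in which $D_z$ is replaced by $D_ze$.

\begin{proof}[Proof of Claim]
Put $R:=D_{z^{-1}}$, and let $h\in G_U$ extend $\pi_z$. Then $R\supseteq V$, and $he$ is minimal over $R$. Let $Z$ be the union of $\{a\}$ and all the sets $D_y$. Apply Proposition~\ref{prop:placement} to $R$, $he$, and $W:=\Gamma\cdot Z$. We obtain $g\in G_R$ such that $L:=L(ghe/R)$ satisfies \ref{pl1} and \ref{pl2}.

The element $gh\in G_U$ extends $\pi_z$. Replace $\pi_z$ by the restriction of $gh$ to $D_ze$, and $\pi_{z^{-1}}$ by the inverse of this restriction. Replace $X_z$ by $X_z\cup L$, which lies in the closure of the new set $D_{z^{-1}}=R\cup\{ghe\}$. All other maps and target sets stay as they are.

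Any element of $G$ extending the new map $\pi_z$ sends the layer of $e$ over the old set $D_z$ onto $L$. The remaining points of the closure are covered by \ref{t1} for the old table. So \ref{t1} holds for $z$, and hence for $z^{-1}$. It is unaffected for the other letters.

Since $\Gamma\cdot\cl(Z)\subseteq\cl(W)$ and $\Gamma=\Gamma^{-1}$, property~\ref{pl1} gives
\begin{equation}\label{eq:disjoint}
L\cap\Gamma\cdot\cl(Z)=\emptyset\qquad\text{and}\qquad(\Gamma\cdot L)\cap\cl(Z)=\emptyset.
\end{equation}
The set $\cl(Z)$ contains $\cl(Ua)$ and all the old sets $X_y$. Thus \ref{t2} is preserved.

Finally, suppose that $b\in Y$ and $\gamma\in\Gamma$ are such that $b$ and $\gamma b$ lie in the new set $X_z$. By \eqref{eq:disjoint}, either both lie in the old set $X_z$, or both lie in $L$. We get $\gamma b\sim_Vb$ from the old instance of \ref{t3} in the first case, and from \ref{pl2} in the second.
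\end{proof}

By Observation~\ref{obs:setup}\ref{s3}, the point $p$ has finite length over $D_z$. After finitely many applications of the claim, we may therefore assume that $p\in\cl(D_z)$. Now take any $h\in G_U$ extending $\pi_z$, replace $\pi_z$ by the restriction of $h$ to $D_zp$, and replace $\pi_{z^{-1}}$ by its inverse. This changes neither $\cl(D_z)$ nor $\cl(D_{z^{-1}})$. So, with the same target sets, we still have a table.
\end{proof}

\subsection{The method of free words}\label{sub:freewords}

The following is our counterpart of the free sequences of~\cite{NGMP}.

\begin{definition}
Consider an expression
\begin{equation}\label{eq:freeword}
v=\gamma_ky_k\gamma_{k-1}\cdots\gamma_1y_1\gamma_0,
\end{equation}
where $k\geq0$, the $y_i$ are letters, and $\gamma_i\in\Gamma$. We call $v$ a \textbf{free word} for a table if the points
\[b_0:=a,\qquad b_i:=\pi_{y_i}(\gamma_{i-1}b_{i-1})\quad(1\leq i\leq k)\]
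are all defined, and $b_i\in X_{y_i}$ for $1\leq i\leq k$. The \textbf{endpoint} of $v$ is $\gamma_kb_k$.
\end{definition}

A free word remains free, with the same points $b_i$, in every extension of the table.

We now read $w$ one letter at a time, and either prolong a free word or shorten it. The shortening step is related to the deletion of critical constants of finite support or finite rank in~\cite{BrST,BST}. Here the table decides which constants are deleted, and the error is measured by interalgebraicity.

\begin{lemma}\label{lem:shadow}
For every $0\leq j\leq n$, there are a table and a free word $v$ for it, written as in \eqref{eq:freeword}, such that:
\begin{enumerate}[label=(\roman*)]
\item\label{f1} $\varepsilon(v)=\varepsilon(w_j)$;
\item\label{f2} $\gamma_i\gamma_{i-1}\cdots\gamma_l\in\Gamma_j$ whenever $0\leq l\leq i\leq k$;
\item\label{f3} $w_j(\g)a\sim_{\Gamma_j\cdot V}\gamma_kb_k$ for every realisation $\g$ of the table.
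\end{enumerate}
\end{lemma}
\begin{proof}
For $j=0$, take the trivial table and $v=c_0$. Suppose that we have a table and a free word $v$ for some $j<n$. Write $z:=z_{j+1}$ and $c:=c_{j+1}$, so that $w_{j+1}=czw_j$. Let $p:=\gamma_kb_k$ be the endpoint of $v$.

The maps $\pi_y$ are restrictions of elements of $G_U$. So, by \ref{f2}, Observation~\ref{obs:setup}\ref{s1}, and induction on $i$, we have $b_i\in\gamma_{i-1}\cdots\gamma_0Q$ and $\gamma_ib_i\in\gamma_i\cdots\gamma_0Q$ for all $i\leq k$. In particular,
\[b_k\in Y\qquad\text{and}\qquad p\in Y.\]
By Lemma~\ref{lem:extend}, we may extend the table so that $p\in D_z$. Conditions \ref{f1}--\ref{f3} still hold. Moreover, $p\notin\cl(U)$: this is Observation~\ref{obs:setup}\ref{s2} if $k=0$, and it follows from \ref{t2} if $k\geq1$. By \ref{t1}, at least one of the following cases occurs. In both, $\g$ denotes an arbitrary realisation of the extended table. Recall that $g_z$ fixes $\Gamma_j\cdot V\subseteq U$ pointwise.

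\medskip
\noindent\textbf{Case 1:} $\pi_z(p)\in X_z$. Then
\[v':=cz\gamma_ky_k\cdots\gamma_1y_1\gamma_0\]
is free, with endpoint $p':=c\,\pi_z(p)$ and content $z\varepsilon(v)=\varepsilon(w_{j+1})$. Applying $g_z$ and then $c$ to \ref{f3}, we obtain
\begin{equation}\label{eq:next}
w_{j+1}(\g)a\sim_{c\Gamma_j\cdot V}p'.
\end{equation}

\medskip
\noindent\textbf{Case 2:} $p\in X_{z^{-1}}$. If $k=0$, then $a=\gamma_0^{-1}p\in\Gamma\cdot X_{z^{-1}}$, contrary to \ref{t2}. So $k\geq1$, and $p$ lies in both $\Gamma\cdot X_{y_k}$ and $X_{z^{-1}}$. By \ref{t2}, this forces $y_k=z^{-1}$. Now $b_k\in X_{y_k}\cap Y$ and $\gamma_kb_k\in X_{y_k}$, so \ref{t3} gives $p\sim_Vb_k$. As $V\subseteq\Gamma_j\cdot V$, condition~\ref{f3} yields
\begin{equation}\label{eq:back}
w_j(\g)a\sim_{\Gamma_j\cdot V}b_k.
\end{equation}
Since $c\gamma_{k-1}\in\Gamma_{j+1}$, the shorter word
\[v':=(c\gamma_{k-1})\,y_{k-1}\gamma_{k-2}\cdots y_1\gamma_0\]
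is free; for $k=1$, it is just the constant $c\gamma_0$. Its endpoint is $p':=c\gamma_{k-1}b_{k-1}$, and its content is $y_k^{-1}\varepsilon(v)=z\varepsilon(v)=\varepsilon(w_{j+1})$. We have $g_zb_k=\pi_{y_k}^{-1}(b_k)=\gamma_{k-1}b_{k-1}$. Hence, applying $g_z$ and then $c$ to \eqref{eq:back}, we again obtain \eqref{eq:next}.

\medskip
In both cases, $v'$ satisfies \ref{f1} for $j+1$. Each product of consecutive constants of $v'$ lies in $\Gamma_j\cup c\Gamma_j=\Gamma_{j+1}$, which gives \ref{f2}. Finally, \ref{f3} follows from \eqref{eq:next}, because $c\Gamma_j\cdot V\subseteq\Gamma_{j+1}\cdot V$.
\end{proof}

\subsection{The proofs of Theorems~\ref{main:a} and~\ref{main:b}}

\begin{theorem}[Theorem~\ref{main:b}]\label{thm:closure}
Assume \ref{hyp}. For every regular $w\in G*\F_r$ and every $B\in\fps{\Omega}$, there are $\g\in(G_B)^r$ and $a\in\Omega$ such that
\[w(\g)a\notin\cl(Ba).\]
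In particular, regular equations are nowhere dense in $G$.
\end{theorem}
\begin{proof}
Make the choices from the beginning of this section for $w$ and $B$. Take the table and the free word $v$ given by Lemma~\ref{lem:shadow} for $j=n$, and let $\g$ realise the table. Then $\g\in(G_U)^r\subseteq(G_B)^r$.

Since $\varepsilon(v)=\varepsilon(w)\neq1$, we have $k\geq1$. So the endpoint $p$ of $v$ lies in $\Gamma\cdot X_{y_k}$, and $p\notin\cl(Ua)$ by \ref{t2}. As $\Gamma_n\cdot V\subseteq U$, condition~\ref{f3} gives $w(\g)a\sim_Up$. Hence $w(\g)a$ lies outside $\cl(Ua)$, which contains $\cl(Ba)$. In particular $w(\g)\neq1$, and the last assertion follows from Observation~\ref{obs:translate}.
\end{proof}

\begin{corollary}[Theorem~\ref{main:a}]\label{cor:locfin}
Let $\Omega$ be infinite, and let $G\acts\Omega$ have locally finite algebraic closure. Then regular equations are nowhere dense in $G$. In particular, Conjecture~\ref{conj} holds.
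\end{corollary}
\begin{proof}
We verify \ref{hyp} for $\cl=\acl$. If $A$ is a finite subset of $\acl(B)$, then $G_{A\cup B}$ has finite index in $G_B$, and so $\acl(A)\subseteq\acl(B)$. The other two axioms of an invariant closure operator are clear. The Neumann property holds because an infinite orbit cannot lie in the finite set $\acl(W)$.

Put $A_0:=\emptyset$, and choose $a_0$ outside the finite set $\acl(\emptyset)$. We show that $a_0$ has finite length over every finite $A$, by induction on $|L(a_0/A)|$. If this layer is empty, then $a_0\in\acl(A)$ and we are done. Otherwise, choose $e\in L(a_0/A)$ with $|\acl(Ae)|$ least possible. Any $b\in L(e/A)$ lies in $L(a_0/A)$ and satisfies $\acl(Ab)\subseteq\acl(Ae)$, so these two closures are equal. Thus $e$ is minimal over $A$. Since $L(a_0/Ae)\subseteq L(a_0/A)\setminus\{e\}$, the point $a_0$ has finite length over $Ae$ by induction, and hence over $A$.
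\end{proof}

\section{Applications and examples}\label{sec:applications}

\subsection{The Zariski topology and generic tuples}

Theorem~\ref{main:c} is a special case of the next proposition, which also applies to the groups of Theorem~\ref{main:d}. For the first item, we use the argument of~\cite[Theorem~A]{NGMP} with group words in place of semigroup words.

\begin{prop}\label{prop:consequences}
Let $G$ be a Hausdorff topological group in which regular equations are nowhere dense.
\begin{enumerate}[label=(\arabic*)]
\item\label{c1} If $G$ has a non-trivial centre, then its group Zariski topology is not Hausdorff.
\item\label{c2} If $G$ is Polish and $H\leq G$ is countable, then for comeagrely many $\g\in G^r$ there is a homomorphism $\langle H,g_1,\dots,g_r\rangle\to\F_r$ which is trivial on $H$ and sends each $g_i$ to $x_i$.
\end{enumerate}
\end{prop}
\begin{proof}
\ref{c1}. Let $\zeta\neq1$ be central, and let $O$ and $O'$ be basic Zariski neighbourhoods of $1$ and $\zeta$ respectively. Write $O=O_{\mathrm{s}}\cap O_{\mathrm{r}}$, where $O_{\mathrm{s}}$ is defined by finitely many conditions $w(x)\neq1$ with $w$ singular, and $O_{\mathrm{r}}$ by finitely many with $w$ regular. For singular $w\in G*\F_1$, centrality gives $w(\zeta)=w(1)$. Hence $\zeta\in O_{\mathrm{s}}$. In the given group topology, $O_{\mathrm{s}}\cap O'$ is therefore open and non-empty, while $O_{\mathrm{r}}$ is dense. So $O\cap O'\neq\emptyset$.

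\ref{c2}. There are only countably many regular words in $H*\F_r$. So for comeagrely many $\g$, none of them vanishes at $\g$. For such $\g$, the kernel of the evaluation map $H*\F_r\to\langle H,g_1,\dots,g_r\rangle$ is contained in the kernel of $\varepsilon$. Thus $\varepsilon$ factors through this map.
\end{proof}

\subsection{On the scope of Theorems~\ref{main:a} and~\ref{main:b}}\label{sub:scope}

\begin{example}
Theorem~\ref{main:a} applies to every countably infinite $\omega$-categorical structure, including groups, rings, and Hrushovski constructions of this kind. It also applies to many actions which are not oligomorphic. In an infinite Fra\"iss\'e limit of finite structures with strong amalgamation, possibly with function symbols, the algebraic closure of a finite set is the finite substructure it generates. Hall's universal locally finite group is an example. For an example on an uncountable set, take the group of measure-preserving transformations of $[0,1]$, acting on the measure algebra. Here $\acl(A)$ is the Boolean algebra generated by $A$.
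\end{example}

\begin{example}\label{ex:pregeometry}
Suppose that $\cl$ satisfies \textbf{exchange}: if $b\in\cl(Ae)\setminus\cl(A)$, then $e\in\cl(Ab)$. Then every point outside $\cl(A)$ is minimal over $A$. So \ref{hyp} holds as soon as $\cl$ has the Neumann property and $\cl(\emptyset)\neq\Omega$. With $\cl$ the linear span, this covers the general linear group of an infinite-dimensional vector space over a division ring (for fields, see~\cite{MP}), and the unitary group of an infinite-dimensional Hilbert space. With $\cl$ the field-theoretic algebraic closure, it covers the automorphism group of any algebraically closed field of infinite transcendence degree.
\end{example}

\begin{example}
Let $\M$ be an infinite saturated structure, let $G=\Aut(\M)$, and let $\cl$ be model-theoretic algebraic closure. By compactness and saturation, $\cl(\emptyset)$ is a proper subset of $\M$, and a non-algebraic type over a finite set $A$ has a realisation outside the closure of any given finite set. Realisations of the same type over $A$ lie in one $G_A$-orbit, so $\cl$ has the Neumann property. By Example~\ref{ex:pregeometry}, Theorem~\ref{main:b} applies whenever $\cl$ satisfies exchange, for instance when $\M$ is o-minimal.

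It also applies when $\M$ is supersimple, and hence when it is superstable. In this case $\SU$-rank is ordinal-valued, does not increase under extensions of types, and drops under forking extensions (see~\cite{Kim}). Choose a finite set $A_0$ and a point $a_0\notin\cl(A_0)$ in $\M$ with $\SU(a_0/A_0)$ least possible. Let $A\supseteq A_0$ be finite with $a_0\notin\cl(A)$, and let $b\in L(a_0/A)$. Then the type of $a_0$ over $Ab$ forks over $A$, so $\SU(a_0/Ab)<\SU(a_0/A_0)$. By our choice, $a_0\in\cl(Ab)$. Thus $a_0$ is minimal over $A$, and \ref{hyp} holds.
\end{example}

\begin{remark}
The Neumann property cannot be omitted from Theorem~\ref{main:b}. For $\mathbb{Z}$ acting on itself by translations, $\acl(\emptyset)$ is empty and the algebraic closure of any point is $\mathbb{Z}$. So every point has finite length over every finite set, but $[x_1,x_2]$ is a law. We do not know whether the length condition can be replaced by the bare assumption $\cl(\emptyset)\neq\Omega$. Our proof needs it only for Lemma~\ref{lem:extend}.
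\end{remark}

\section{Mixed identities in locally Roelcke precompact groups}\label{sec:roelcke}

If the entries of $\g$ commute with all constants of $w$, then $w(\g)=w(1,\dots,1)\cdot\varepsilon(w)(\g)$. This is the computation behind Proposition~\ref{prop:consequences}\ref{c1}. In this section, we find elements which approximately commute with the constants along one finite path, and which act on that path like free generators. The construction is a finite, approximate version of the method of Ehrenfeucht and Mostowski~\cite{EM} for obtaining automorphisms from indiscernible sequences.

Throughout, $G$ is a locally Roelcke precompact Hausdorff group.

\subsection{Colouring tuples}

The next two lemmas are known for Polish groups (see~\cite{Zielinski,BT16,BT26}). We include short proofs of the forms we need.

\begin{lemma}\label{lem:products}
The Roelcke precompact subsets of $G$ are closed under finite unions, left and right translations, and products.
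\end{lemma}
\begin{proof}
Finite unions are clear. For translations, note that
\[gOKOh=(gOg^{-1})(gKh)(h^{-1}Oh),\]
and that both conjugates of $O$ can be made arbitrarily small.

Let $S$ and $S'$ be Roelcke precompact, and let $O$ be an identity neighbourhood. Choose an identity neighbourhood $N$ such that $NN$ is Roelcke precompact and contained in $O$. Take finite sets $K,K'$ with $S\subseteq NKN$ and $S'\subseteq NK'N$. By the first two closure properties, $KNNK'\subseteq NK''N$ for some finite $K''$. Then $SS'\subseteq NNK''NN\subseteq OK''O$.
\end{proof}

\begin{lemma}\label{lem:colouring}
Let $d$ be a continuous left-invariant pseudometric on $G$ whose open unit ball $N$ around $1$ is Roelcke precompact. Let $S\subseteq G$ be Roelcke precompact, $m\geq0$, and $0<\eta\leq1$. Then the $m$-tuples from $S$ can be coloured with finitely many colours so that, whenever $\overline{s}$ and $\overline{s}'$ have the same colour, there is $g\in G$ with
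\[d(g,1)<\eta\qquad\text{and}\qquad d(gs_i,s_i')<\eta\quad(1\leq i\leq m).\]
\end{lemma}
\begin{proof}
Call a finite set $E$ of $m$-tuples from $G$ an \textbf{$\eta$-net} if for every $m$-tuple $\overline{s}$ from $S$, there are $\overline{t}\in E$ and $h\in G$ with $d(h,1)<\eta$ and $d(s_i,ht_i)<\eta$ for all $i$. We show by induction on $m$ that $\eta$-nets exist for all $0<\eta\leq1$. The case $m=0$ is trivial.

Let $E$ be an $\eta/2$-net for $m$-tuples. Let $O$ be the set of all $o\in G$ such that $d(o,1)<\eta/2$ and $d(ot,t)<\eta/2$ for every entry $t$ of a tuple in $E$. This is an identity neighbourhood. By Lemma~\ref{lem:products}, there is a finite $K$ with $NS\subseteq OKO$. Given an $(m+1)$-tuple $(\overline{s},s)$ from $S$, choose $\overline{t}\in E$ and $h$ for $\overline{s}$. Since $d(h^{-1},1)=d(1,h)<1$, we may write $h^{-1}s=oto'$ with $o,o'\in O$ and $t\in K$. Then
\begin{align*}
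d(ho,1)&\leq d(o,1)+d(h,1)<\eta,\\
d(s_i,hot_i)&\leq d(s_i,ht_i)+d(t_i,ot_i)<\eta,\\
d(s,hot)&=d(o',1)<\eta.
\end{align*}
So $E\times K$ is an $\eta$-net for $(m+1)$-tuples.

Now fix an $\eta/2$-net, and colour each $\overline{s}$ by a tuple $\overline{t}$ which serves for it. If $\overline{s}$ and $\overline{s}'$ have the same colour, with witnesses $h$ and $h'$, then $g:=h'h^{-1}$ is as required, by left-invariance and the triangle inequality.
\end{proof}

\subsection{The proof of Theorem~\ref{main:d}}

\begin{theorem}[Theorem~\ref{main:d}]\label{thm:roelcke}
Let $G$ be a Hausdorff topological group which is locally Roelcke precompact but not locally precompact. Then regular equations are nowhere dense in $G$.
\end{theorem}
\begin{proof}
Let $w$ be a regular word as in \eqref{eq:word}, and let $O$ be an identity neighbourhood. By Observation~\ref{obs:translate}, it suffices to find $g_1,\dots,g_r\in O$ with $w(\g)\neq1$. Put $\delta_j:=c_j\cdots c_0$ for $0\leq j\leq n$. If $\delta_n\neq1$, then $\g=(1,\dots,1)$ works. So assume that $\delta_n=1$.

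Shrinking $O$, we may assume that it is Roelcke precompact. It is not precompact, so there is an identity neighbourhood $O'\subseteq O$ such that no finite family of left translates of $O'$ covers $O$. Choose a continuous left-invariant pseudometric $d$ whose open unit ball around $1$ lies in $O'$. Inductively choose $s_i\in O\setminus\bigcup_{l<i}s_lO'$ for $i\in\mathbb{N}$. Then $d(s_i,s_l)\geq1$ whenever $i\neq l$. Put
\[\overline{\sigma}_i:=(\delta_0s_i,\dots,\delta_ns_i).\]
All entries of these tuples lie in the Roelcke precompact set $S:=\bigcup_{j\leq n}\delta_jO$.

Let $\eta:=1/(n+1)$. For each $1\leq k\leq n+1$, colour the $k(n+1)$-tuples from $S$ as in Lemma~\ref{lem:colouring}. By Ramsey's theorem, we may pass to a subsequence of $(s_i)$ such that, for each such $k$, the colour of the concatenation $(\overline{\sigma}_{i_1},\dots,\overline{\sigma}_{i_k})$ is the same for all $i_1<\dots<i_k$.

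Put $u_j:=\varepsilon(w_j)$ and $P:=\{u_0,\dots,u_n\}\subseteq\F_r$. Fix a left-invariant linear order on $\F_r$ and an order-preserving injection $\iota\colon P\to\mathbb{N}$. For $u\in P$, write $a_u:=s_{\iota(u)}$.

\medskip
\noindent\textbf{Claim:} There are $g_1,\dots,g_r\in O$ such that for every letter $z$, every $u\in P$ with $zu\in P$, and every $j\leq n$,
\begin{equation}\label{eq:shift}
d(g_z\delta_ja_u,\ \delta_ja_{zu})<\eta.
\end{equation}

\begin{proof}[Proof of Claim]
Fix $i\leq r$, and let $q_1<\dots<q_k$ list the elements $u\in P$ with $x_iu\in P$. If there are none, take $g_i:=1$. Otherwise, left-invariance of the order gives $x_iq_1<\dots<x_iq_k$. Therefore
\[(\overline{\sigma}_{\iota(q_1)},\dots,\overline{\sigma}_{\iota(q_k)})\qquad\text{and}\qquad(\overline{\sigma}_{\iota(x_iq_1)},\dots,\overline{\sigma}_{\iota(x_iq_k)})\]
have the same colour. This yields $g_i$ with $d(g_i,1)<\eta$, and hence $g_i\in O$, such that \eqref{eq:shift} holds for $z=x_i$. For $z=x_i^{-1}$, apply this instance to $x_i^{-1}u$ in place of $u$, and multiply both arguments of $d$ on the left by $g_i^{-1}$.
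\end{proof}

For this $\g$, we show by induction on $j$ that
\[d(w_j(\g)a_{u_0},\ \delta_ja_{u_j})\leq j\eta.\]
For $j=0$, the two points are equal. For the inductive step, write $z:=z_{j+1}$, so that $u_{j+1}=zu_j$. By left-invariance of $d$ and \eqref{eq:shift},
\begin{align*}
d(w_{j+1}(\g)a_{u_0},\ \delta_{j+1}a_{u_{j+1}})&=d(g_zw_j(\g)a_{u_0},\ \delta_ja_{zu_j})\\
&\leq d(w_j(\g)a_{u_0},\ \delta_ja_{u_j})+d(g_z\delta_ja_{u_j},\ \delta_ja_{zu_j})\\
&\leq(j+1)\eta.
\end{align*}
Taking $j=n$ gives $d(w(\g)a_{u_0},a_{u_n})\leq n\eta<1$. On the other hand, $u_n\neq u_0$ because $w$ is regular, and so $d(a_{u_0},a_{u_n})\geq1$. Hence $w(\g)\neq1$.
\end{proof}

\begin{remark}
A Roelcke precompact Polish group with a compact identity neighbourhood $O$ equals $OKO$ for some finite $K$, and so is compact. Hence Theorem~\ref{thm:roelcke} applies to all non-compact Roelcke precompact Polish groups, as stated in Theorem~\ref{main:d}. The circle group and $\mathbb{R}$ show that the theorem fails for compact and for locally compact groups.

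If $G\acts\Omega$ is oligomorphic, then each $G_A$ has finitely many double cosets in $G$ and an infinite orbit on $\Omega$. So $G$ is Roelcke precompact and not locally precompact. Thus Theorem~\ref{thm:roelcke} gives a second proof of Conjecture~\ref{conj}.
\end{remark}

\end{document}
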